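\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbf{R}}
\def\CC{\mathbf{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Finiteness of Equilateral Central Configurations]{A Short Proof of Finiteness for Equilateral Central Configurations of the Planar 5-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finiteness theorems for central configurations usually rest on long case analyses or on computer algebra. Deng and Hampton proved with computer assistance that five masses with nonzero subset sums have finitely many planar central configurations with a cycle of five equal edges, for every rational potential exponent $A\ge 2$. We give a short proof by hand, under weaker conditions on the masses. A complex equilateral pentagon can go to infinity in essentially two ways, and the equations of two of the bodies exclude both. With an additional compactness argument we extend the theorem to all real $A>1$, which proves a conjecture of Deng and Hampton.
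\end{abstract}

\maketitle

\section{Introduction}

Let $N$ point masses $m_1,\ldots,m_N$ occupy distinct positions $q_i\in\R^2$ and interact through the homogeneous potential
$$U=\sum_{i<j} m_im_j/r_{i,j}^{A-2},\qquad r_{i,j}=|q_i-q_j|.$$
Newtonian gravity corresponds to $A=3$. For $A=2$ a logarithm takes the place of the power, and one obtains the point-vortex model, where masses of both signs are natural.

Suppose that the masses are real and that $M=\sum m_i$ is nonzero, and put $c=\frac1M\sum m_iq_i$. The configuration is {\em central} if there is a real number $\lambda$ such that
\begin{equation}\label{cc}
\lambda(q_i-c)=\sum_{j\ne i}\frac{m_j(q_i-q_j)}{r_{i,j}^A},\qquad i=1,\ldots,N.
\end{equation}
We use this definition for every $A>0$, and we allow $\lambda=0$. Central configurations are counted up to translation, rotation and scaling.

Smale's sixth problem \cite{Smale} asks whether this count is finite for positive masses and $A=3$. Hampton and Moeckel \cite{HM} proved that it is for $N=4$, and Albouy and Kaloshin \cite{AK} did so for $N=5$ with the masses outside a set of codimension two. Three recent preprints \cite{CT,LL,Tomar} treat all choices of five positive masses, by extensive further analysis of the degenerations classified in \cite{AK}. For five vortices, Yu and Zhu \cite{YZ} proved finiteness under polynomial conditions which hold, in particular, when the masses have one sign. Once negative masses are allowed, it is not enough to assume that all subset sums are nonzero: Roberts \cite{Roberts} found a Newtonian continuum with masses $(1,1,1,1,-1/4)$.

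A 5-body configuration is called {\em equilateral} (or equilateral cyclic) if
$$r_{1,2}=r_{2,3}=r_{3,4}=r_{4,5}=r_{1,5}.$$
The pentagon may be concave or self-intersecting. Deng and Hampton \cite[Theorem 1]{DH} proved that there are finitely many planar equilateral central configurations whenever $A\ge2$ is rational and no nonempty subset of the masses has sum zero. They compute the tropical prevariety of the Albouy-Chenciner and Cayley-Menger equations with Gfan, and then dispose of 22 classes of cones by elimination in Singular. They also conjecture that finiteness holds for all real $A\ge2$.

In Sections \ref{sec:eq} and \ref{sec:fin} we prove their theorem without a computer (Theorem \ref{thm:rat}). The framework is that of Albouy and Kaloshin \cite{AK}. From them we take the complex coordinates $z,w$, the rescaling of divergent sequences, and the principle that a polynomial which is bounded on a complex algebraic set takes finitely many values there. What we add is Lemma \ref{lem:bound}, a bound on the diagonals obtained by comparing the sizes of the five sides in these coordinates. Section \ref{sec:real}, which is not needed for Theorem \ref{thm:rat}, proves the conjecture on real exponents (Theorem \ref{thm:real}).

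\section{Equations for Complex Equilateral Central Configurations}\label{sec:eq}

From now on $N=5$ and indices are read modulo $5$. We fix $A>0$ and real masses with
\begin{equation}\label{mass}
m_i\ne0,\qquad m_i+m_j\ne0\quad(i\ne j),\qquad M\ne0.
\end{equation}

Identify $\R^2$ with $\CC$. Each equilateral central configuration has a unique {\em normalized} representative, with $c=0$ and $q_2-q_1=1$. For this representative put $z_i=q_i$, $w_i=\bar q_i$ and $R_{i,j}=R_{j,i}=r_{i,j}^{-A}$. The squared distances are the polynomials
$$s_{i,j}=(z_i-z_j)(w_i-w_j),$$
and we have
\begin{gather}
\lambda z_i=\sum_{j\ne i}m_jR_{i,j}(z_i-z_j),\qquad
\lambda w_i=\sum_{j\ne i}m_jR_{i,j}(w_i-w_j),\label{force}\\
\sum_i m_iz_i=\sum_i m_iw_i=0,\qquad s_{i,i+1}=R_{i,i+1}=1,\label{norm}\\
|R_{i,j}|\,|s_{i,j}|^{A/2}=1\qquad(i\ne j).\label{modulus}
\end{gather}
We now forget that $w=\bar z$, and call any point $(z,w,R,\lambda)\in\CC^{21}$ satisfying (\ref{force})--(\ref{modulus}) a {\em solution}.

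The exchange of $z$ and $w$, and the rescalings $(z,w)\mapsto(tz,w/t)$ with $t\ne0$, take solutions to solutions and leave every $s_{i,j}$ unchanged. We may also relabel the bodies, together with their masses, by a rotation or reflection of the cycle. This preserves (\ref{mass}).

Call the numbers $a_i=z_{i+1}-z_i$ the {\em sides} of a solution. Since $s_{i,i+1}=1$, they are nonzero and $w_{i+1}-w_i=1/a_i$. The pentagon closes up in both coordinates, so
\begin{equation}\label{close}
\sum_i a_i=0,\qquad \sum_i\frac1{a_i}=0.
\end{equation}
Each of the five diagonals spans two consecutive sides, and depends only on their ratio:
\begin{equation}\label{diag}
s_{i-1,i+1}=\frac{(a_{i-1}+a_i)^2}{a_{i-1}a_i}=2+\frac{a_i}{a_{i-1}}+\frac{a_{i-1}}{a_i}.
\end{equation}
Suppose that $a_i/a_{i-1}$ has a limit $\rho\in\CC\cup\{\infty\}$ along a sequence of solutions. Then (\ref{modulus}) and (\ref{diag}) show that
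\begin{equation}\label{rule}
R_{i-1,i+1}\to0\ \text{ if }\rho\in\{0,\infty\},\qquad
R_{i-1,i+1}\text{ is bounded if }\rho\ne-1.
\end{equation}

Finally we write out, in terms of the sides, the center of mass relation $Mz_5=\sum_j m_j(z_5-z_j)$ and the $z$-equations of bodies $5$ and $2$:
\begin{equation}\label{three}
\begin{aligned}
Mz_5&=m_4a_4-m_1a_5-m_2(a_5+a_1)+m_3(a_3+a_4),\\
\lambda z_5&=m_4a_4-m_1a_5-m_2R_{2,5}(a_5+a_1)+m_3R_{3,5}(a_3+a_4),\\
\lambda z_2&=m_1a_1-m_3a_2+m_5R_{2,5}(a_5+a_1)-m_4R_{2,4}(a_2+a_3).
\end{aligned}
\end{equation}

\section{Finiteness for rational exponents}\label{sec:fin}

\begin{lemma}\label{lem:bound}
The functions $s_{i,j}$ are bounded on the set of all solutions.
\end{lemma}

\begin{proof}
Suppose that some $s_{i,j}$ tends to infinity along a sequence of solutions. Pass to a subsequence on which the ordering of $|a_1|,\ldots,|a_5|$ is fixed and every ratio of two sides converges in $\CC\cup\{\infty\}$. Call a side {\em long} if its ratio to the largest side has a nonzero limit, and {\em short} if its ratio to the smallest side has a finite limit.

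By (\ref{close}) there are at least two long sides and at least two short sides. No side is both long and short, for then all ratios would be bounded, and by (\ref{diag}) so would all $s_{i,j}$. As there are only five sides, one of the two classes has exactly two members. Exchanging $z$ and $w$ inverts the sides and swaps the classes, so we may assume that exactly two sides are long.

Rotate the labels so that the long sides are $a_1,a_3$ or $a_1,a_2$, and rescale so that $a_1=1$. The three sides that are not long tend to $0$, and by (\ref{close}) the second long side tends to $-1$. In both cases (\ref{rule}) gives $R_{2,5}\to0$ and $R_{2,4}\to0$. We claim that we can also arrange $R_{3,5}(a_3+a_4)\to0$.

\begin{enumerate}
\item[I)] $(a_1,\ldots,a_5)\to(1,0,-1,0,0)$. Here $a_4/a_3\to0$, so $R_{3,5}\to0$ by (\ref{rule}).

\item[II)] $(a_1,\ldots,a_5)\to(1,-1,0,0,0)$. Multiplying the second equation of (\ref{close}) by $a_4$ gives
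$$\frac{a_4}{a_3}+\frac{a_4}{a_5}\to-1,$$
so these two ratios do not both tend to $-1$. The reflection $1\leftrightarrow3$, $4\leftrightarrow5$ of the labels replaces the sides by $-(a_2,a_1,a_5,a_4,a_3)$. It preserves case II and swaps the two ratios, so we may assume that $\lim a_4/a_3\ne-1$. Then $R_{3,5}$ is bounded by (\ref{rule}), while $a_3+a_4\to0$.
\end{enumerate}

This proves the claim, and we can read off the limits in (\ref{three}):

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Case & $\lim Mz_5$ & $\lim\lambda z_5$ & $\lim\lambda z_2$\\ \hline
I & $-(m_2+m_3)$ & $0$ & $m_1$\\ \hline
II & $-m_2$ & $0$ & $m_1+m_3$\\ \hline
\end{tabular}
\end{center}

In either case the first two limits, together with (\ref{mass}), force $\lambda\to0$. Since $z_2=z_5+a_5+a_1$ is bounded, it follows that $\lambda z_2\to0$. But the third limit is nonzero by (\ref{mass}), a contradiction.
\end{proof}

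To pass from boundedness to finiteness we use a standard consequence of Chevalley's theorem: {\em the image of a closed algebraic subset of $\CC^n$ under a polynomial $\CC^n\to\CC$ is finite or has finite complement} (see \cite[Proposition 2.31]{Mumford} or \cite{AK}). The resulting statement contains \cite[Theorem 1]{DH}.

\begin{theorem}\label{thm:rat}
Let $A>0$ be rational. If five real masses, their pairwise sums and their total are all nonzero, then they have finitely many planar equilateral central configurations.
\end{theorem}

\begin{proof}
Write $A=k/l$ with positive integers $k,l$. Let $X\subset\CC^{21}$ be the algebraic set defined by (\ref{force}), (\ref{norm}) and the equations $R_{i,j}^{2l}s_{i,j}^{k}=1$ for $i\ne j$. It contains all normalized equilateral central configurations, and each of its points satisfies (\ref{modulus}). By Lemma \ref{lem:bound} each polynomial $s_{i,j}$ is bounded on $X$, and so takes finitely many values there. The mutual distances determine a configuration up to an isometry of the plane, so there are finitely many normalized configurations.
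\end{proof}

\section{The case of real exponents}\label{sec:real}

For irrational $A$ the equations are no longer algebraic, but Lemma \ref{lem:bound} still holds. We replace Chevalley's theorem by compactness and the maximum principle. First we exclude collisions by summing the equations over a cluster, in the spirit of Shub's lemma for real central configurations \cite{Shub}.

\begin{lemma}\label{lem:compact}
If $A>1$, the set $K$ of solutions with $a_1=1$ is compact.
\end{lemma}

\begin{proof}
The set $K$ is closed, so it suffices to show that every sequence in $K$ has a bounded subsequence. By Lemma \ref{lem:bound} and (\ref{diag}), the ratios $a_i/a_{i-1}$ and their inverses are bounded. Since $a_1=1$, all $a_i$ and $1/a_i$ are bounded. By (\ref{norm}) and $M\ne0$, so are $z$ and $w$. Pass to a subsequence on which $z$ and $w$ converge. The sides then have nonzero limits.

Group the bodies into clusters according to the limit of $z_i$. By (\ref{norm}), (\ref{modulus}) and (\ref{diag}), $R_{i,j}$ is bounded when $i$ and $j$ lie in different clusters. Neighbors in the cycle lie in different clusters, and any three vertices of a pentagon include two neighbors. Hence each cluster has at most two members, and its total mass is nonzero by (\ref{mass}).

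There is more than one cluster, so some cluster $C$ has a nonzero limit position. Multiply the $z$-equation of body $i$ by $m_i$ and sum over $i\in C$. The internal terms cancel, leaving
$$\lambda\sum_{i\in C}m_iz_i=\sum_{i\in C,\ j\notin C}m_im_jR_{i,j}(z_i-z_j).$$
The right side is bounded and the coefficient of $\lambda$ has a nonzero limit. Thus $\lambda$ is bounded.

Suppose that $\{i,j\}$ is a cluster with two members, so that $s_{i,j}\to0$. The two equations (\ref{force}) for body $i$ show that $R_{i,j}(z_i-z_j)$ and $R_{i,j}(w_i-w_j)$ are bounded, because all the other terms are. Their product has modulus $|s_{i,j}|^{1-A}\to\infty$, which is impossible. So every cluster is a single body, and $R$ is bounded as well.
\end{proof}

We need two standard facts of local analytic geometry \cite{Chirka,Fischer}. The first is a case of the upper semicontinuity of fiber dimension.

\begin{enumerate}
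\item[F1)] If $g$ is a holomorphic map from a complex analytic set to $\CC^n$, the points $p$ that are isolated in their fiber $g^{-1}(g(p))$ form an open subset of its domain.

\item[F2)] If $p$ is a non-isolated point of a complex analytic set, there is a nonconstant holomorphic map $\gamma$ from the unit disc into that set with $\gamma(0)=p$.
\end{enumerate}

The argument below is an easy instance of a theorem of Diederich and Forn{\ae}ss \cite{DF}, that a compact real analytic subset of $\CC^n$ contains no germ of a complex curve. We prove directly what we need.

\begin{theorem}\label{thm:real}
Let $A>1$ be real. If five real masses, their pairwise sums and their total are all nonzero, then they have finitely many planar equilateral central configurations.
\end{theorem}

\begin{proof}
Let $V\subset\CC^{21}$ be the algebraic set defined by (\ref{force}), (\ref{norm}) and $a_1=1$. No $s_{i,j}$ vanishes on $K$. On a small neighborhood $W\subset V$ of any point of $K$ we can therefore choose holomorphic branches of the powers $s_{i,j}^{A/2}$ and define
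$$g=\bigl(R_{i,j}\,s_{i,j}^{A/2}\bigr)_{i<j}:W\to\CC^{10}.$$
Because $A$ is real, $K\cap W$ is the set where all components of $g$ have modulus one. In particular it is a union of fibers of $g$. A change of branches multiplies the components by nonzero constants, so locally the fibers do not depend on our choices. Let $Y$ be the set of points of $K$ that are not isolated in their fiber. By F1 it is closed in $K$, and hence compact by Lemma \ref{lem:compact}.

We claim that $Y$ is empty. If not, choose $p\in Y$ with the largest Euclidean norm. By F2 there is a nonconstant holomorphic map $\gamma$ from the disc into the fiber of $p$, with $\gamma(0)=p$. Its image is connected and has more than one point, so it lies in $Y$. Thus $\|\gamma\|$ attains its maximum at $0$. By the maximum principle $\gamma$ is constant, a contradiction.

If there were infinitely many normalized equilateral central configurations, a sequence of distinct ones would converge to a point $p\in K$. Each $s_{i,j}(p)$ is a nonzero limit of positive numbers, so we may define $g$ near $p$ with the principal branches. Then $g=(1,\ldots,1)$ on the tail of the sequence, and by continuity also at $p$. This puts $p$ in $Y$, which is empty.
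\end{proof}

\end{document}
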